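# A short proof of the Hilbert polynomial theorem for finitary matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornasiero and Kaplan proved that the rank of the iterated images of a finite set under commuting triangular maps of a finitary matroid is eventually a polynomial. We give a half-page proof of the full theorem: multivariate, over an arbitrary base set, and with the same degree bounds. It uses the greedy construction of a basis and one induction on dimension. It needs no generating functions, modules, inclusion–exclusion or appeal to Dickson's lemma. The cumulative version and the description of the leading coefficient follow quickly.

## 1. The theorem

Let $(X,\mathrm{cl})$ be a finitary matroid, that is, a set with a closure operator of finite character that satisfies Steinitz exchange. Write $\mathrm{rk}(S\mid T)$ for the rank of $S$ over $T$, and let $\mathbb N=\{0,1,2,\dots\}$.

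Let $\phi_1,\dots,\phi_m\colon X\to X$ be commuting maps. Partition $\{1,\dots,m\}$ into consecutive nonempty *blocks* $I_1,\dots,I_k$ of sizes $d_1,\dots,d_k$. For $u\in\mathbb N^m$, put $\phi^u=\phi_1^{u_1}\cdots\phi_m^{u_m}$. The *degree* of $u$ is
$$\|u\|=\Big(\sum_{j\in I_1}u_j,\ \dots,\ \sum_{j\in I_k}u_j\Big)\in\mathbb N^k .$$
For $s\in\mathbb N^k$ and $A,B\subseteq X$, put
$$\Phi^{(s)}A=\{\phi^ua: a\in A,\ \|u\|=s\},\qquad h_{A|B}(s)=\mathrm{rk}\big(\Phi^{(s)}A\mid\Phi^{(s)}B\big).$$

The blocks are *triangular* if, for every block $I_i$, every $j\in I_i$ and every $S\subseteq X$,
$$x\in\mathrm{cl}(S)\ \Longrightarrow\ \phi_jx\in\mathrm{cl}\Big(\bigcup_{l\in I_i,\ l\le j}\phi_lS\Big).\tag{T}$$

**Theorem 1** (Fornasiero–Kaplan [FK]). *Suppose the blocks are triangular. Let $A,B\subseteq X$ with $A$ finite. There is a polynomial $P\in\mathbb Q[Y_1,\dots,Y_k]$, of degree at most $d_i-1$ in each $Y_i$, such that $h_{A|B}(s)=P(s)$ whenever $\min(s)$ is sufficiently large.*

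This is the main theorem of [FK]. Its special cases include the classical Hilbert polynomial, Kolchin's differential dimension polynomial [Ko], and Khovanskii's theorem on sumsets [Kh1].

## 2. Previous proofs and what is new

### Previous proofs

The proof in [FK] has five stages. We use the numbering of the arXiv version.

1. Triangularity is converted into an inequality between relative ranks (Lemma 1.1).
2. This inequality shows that a function $f\colon\mathbb N^m\to\mathbb N$, which records lexicographic rank increments, is decreasing (Lemma 2.1).
3. Dickson's lemma is applied to the sublevel sets of $f$.
4. The generating function of $f$ is shown to be rational (Proposition 1.3).
5. Its variables are identified block by block, and its coefficients are extracted (Lemma 1.2).

The same paper gives two variants. One obtains stage 4 from the well-foundedness of the poset of all decreasing functions (Remark 1.4). The other replaces stages 3–5 by constructing a graded module and quoting the classical multigraded Hilbert theorem (Proposition 4.6). I know of no other proof of Theorem 1. The recent application [FKM] cites it from [FK].

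Elementary proofs were known earlier for the trivial matroid, where rank is cardinality, with $B=\emptyset$. For sumsets there are the proofs of Khovanskii [Kh2] and of Nathanson and Ruzsa [NR]. The latter uses Dickson's lemma and inclusion–exclusion. For commuting maps and an arbitrary finite $A$, Jelínek and Klazar [JK, Theorem 2.12] use generating functions and a Boolean algebra of subsets of $\mathbb N^m$.

### What is new

The contribution of this note is the proof in Section 3, which rests on two observations.

* **Because $B$ is arbitrary, $A$ may be taken to be a single point.** Each exponent is then either redundant or not, and (T), exactly as stated, shows that redundancy propagates. The rank inequality and the function $f$ are no longer needed.
* **One redundant exponent is enough to lower the dimension.** We never need to find the minimal redundant exponents or to know that there are finitely many. Cutting at any one redundant exponent gives an induction that produces finitely many disjoint pieces, each counted by a product of binomial coefficients. This replaces stages 3–5.

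Even in the special cases treated in [NR] and [JK], this proof uses fewer tools than those papers do.

### Credit

The lexicographic order is the one used in [FK]. Discarding monomials that depend on earlier ones goes back to Macaulay [Ma] and appears in [Ko]. Our redundant exponents are the matroid version of the "useless" points of [NR].

Partitions into the boxes used below are known as Janet or Stanley decompositions, and reading a Hilbert polynomial from one is standard; see [Ja], [SW] and [MS, §3]. They are usually constructed from a finite generating set of a monomial ideal. We instead take a familiar idea for proving Dickson's lemma, namely slicing the complement of a single orthant, and use it to build the partition directly.

## 3. Proof of Theorem 1

The only fact about rank that we use is the greedy construction of a basis.

> **(G)** If $x_1,\dots,x_n$ lists a finite set $S$, possibly with repetitions, then $\mathrm{rk}(S\mid T)$ is the number of indices $p$ with $x_p\notin\mathrm{cl}(T\cup\{x_1,\dots,x_{p-1}\})$.

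Indeed, these $x_p$ span $S$ over $T$ by idempotence, and they are independent over $T$ by exchange.

**Proof of Theorem 1.** Listing $\Phi^{(s)}A$ before $\Phi^{(s)}A'$ in (G) gives, for finite $A$ and $A'$,
$$h_{A\cup A'|B}=h_{A|B}+h_{A'|A\cup B}.\tag{1}$$
Since $B$ is arbitrary, we may therefore assume that $A=\{a\}$.

For $u,v\in\mathbb N^m$, write $v<u$ if $v_j<u_j$ at the last coordinate $j$ where they differ. This total order is invariant under translation, and the unit vectors satisfy $e_1<\dots<e_m$. Call $u$ *redundant* if $\phi^ua\in\mathrm{cl}(S_u)$, where
$$S_u=\Phi^{(\|u\|)}B\ \cup\ \{\phi^va:\ \|v\|=\|u\|,\ v<u\}.$$
Let $D\subseteq\mathbb N^m$ be the set of exponents that are not redundant. By (G),
$$h_{a|B}(s)=\#\{u\in D:\|u\|=s\}.\tag{2}$$

**Step 1: if $u$ is redundant, then so is every $u+e_j$.** Let $l\le j$ lie in the block of $j$. If $\|v\|=\|u\|$, then $\|v+e_l\|=\|u+e_j\|$. If $v<u$, then $v+e_l<u+e_l\le u+e_j$. Since the maps commute, these two facts give $\phi_lS_u\subseteq S_{u+e_j}$. Hence (T) gives $\phi_j\phi^ua\in\mathrm{cl}(S_{u+e_j})$.

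**Step 2: $D$ is a finite disjoint union of boxes.** A *box* is a product $C=C_1\times\dots\times C_m\subseteq\mathbb N^m$ in which each factor is a single point or a ray $\{n,n+1,\dots\}$. In particular, $\mathbb N^m$ is a box. We show by induction on the number of rays of $C$ that $C\cap D$ is a finite, possibly empty, disjoint union of boxes.

If $C\subseteq D$, there is nothing to prove. Otherwise pick a redundant $w\in C$. Cut each ray $C_j$ into the ray starting at $w_j$ and the finitely many single points before it. This partitions $C$ into finitely many boxes. One of them is $C\cap(w+\mathbb N^m)$, which misses $D$ by Step 1. The others, if there are any, have fewer rays than $C$, so the induction hypothesis applies to them.

**Step 3: count each box.** Consider a box with least point $c$ and with $r_i\le d_i$ rays in block $I_i$. Put $t=s-\|c\|$, and let $\min(s)$ be large enough that every $t_i>0$. The points of degree $s$ in the box correspond to the ways of writing each $t_i$ as an ordered sum of $r_i$ natural numbers. There are none if some $r_i=0$. Otherwise there are
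$$\prod_{i=1}^k\binom{t_i+r_i-1}{r_i-1},$$
which is a polynomial in $s$ of degree $r_i-1\le d_i-1$ in $s_i$. By (2), summing over the finitely many boxes of $D$ proves the theorem. ∎

**Example.** Let $X=\mathbb Z$ with the trivial closure, and let $\phi_1,\phi_2,\phi_3$ add $0,1,2$ respectively. Take $k=1$, $a=0$ and $B=\emptyset$. The exponent $w=(1,0,1)$ is redundant, because the earlier exponent $(0,2,0)$ gives the same integer. Cutting at $w$ leaves the three boxes
$$\mathbb N_{\ge1}\times\mathbb N\times\{0\},\qquad \{0\}\times\mathbb N\times\{0\},\qquad \{0\}\times\mathbb N\times\mathbb N_{\ge1}.$$
In degree $s$ they give the integers $0,\dots,s-1$, then $s$, then $s+1,\dots,2s$, each exactly once. No further cut is needed, and $h_{0|\emptyset}(s)=2s+1$.

**Remark.** The proof uses only one property of the sets $B_s=\Phi^{(s)}B$, namely that $\phi_lB_s\subseteq B_{s+\|e_l\|}$ for all $l$ and $s$. This property survives replacing $B_s$ by $B_s\cup\Phi^{(s)}A$, as (1) requires. So Theorem 1 holds for $\mathrm{rk}(\Phi^{(s)}A\mid B_s)$ with any such family $(B_s)$. This includes the extension in [FK, Remark 2.2].

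## 4. The companion results

Theorem 1 is now fully proved. For completeness, we derive the other results stated in the introduction of [FK].

### The leading coefficient

Let
$$N(s)=\#\{u\in\mathbb N^m:\|u\|=s\}=\prod_{i=1}^k\binom{s_i+d_i-1}{d_i-1},$$
and define
$$\mathrm{cl}^\Phi(B)=\{a\in X:\ h_{a|B}(s)<N(s)\text{ for some }s\in\mathbb N^k\}.$$

**Theorem 2** ([FK]). *Suppose the blocks are triangular. Then $(X,\mathrm{cl}^\Phi)$ is a finitary matroid. For finite $A$, its rank function satisfies*
$$\mathrm{rk}^\Phi(A\mid B)=\lim_{\min(s)\to\infty}\frac{h_{A|B}(s)}{N(s)}.$$
*The coefficient of $\prod_iY_i^{d_i-1}$ in the polynomial $P$ of Theorem 1 is $\mathrm{rk}^\Phi(A\mid B)\big/\prod_i(d_i-1)!$.*

**Proof.** By Theorem 1 the limit exists and equals $\prod_i(d_i-1)!$ times that coefficient. Call the limit $\rho(A\mid B)$.

By (2), $a\in\mathrm{cl}^\Phi(B)$ exactly when some exponent is redundant for $a$ and $B$. If none is, then $\rho(a\mid B)=1$. If $w$ is redundant, then every box contained in $D$ misses $w+\mathbb N^m$ and so has fewer than $m$ rays. In that case Step 3 gives $\rho(a\mid B)=0$. Therefore (1) gives
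$$\rho(\{a_1,\dots,a_n\}\mid B)=\#\big\{p:\ a_p\notin\mathrm{cl}^\Phi(B\cup\{a_1,\dots,a_{p-1}\})\big\}.\tag{3}$$
In particular, this count does not depend on the order of the list. We now check the axioms.

* *Reflexivity.* If $a\in B$, then the exponent $0$ is redundant.
* *Monotonicity and finite character.* A relation $\phi^ua\in\mathrm{cl}(S_u)$ persists when $B$ grows, and it needs only finitely many elements of $B$.
* *Idempotence.* Let $a\in\mathrm{cl}^\Phi(\{b_1,\dots,b_n\})$ with every $b_p\in\mathrm{cl}^\Phi(B)$. The list $b_1,\dots,b_n,a$ has count $0$ in (3). So does the list $a,b_1,\dots,b_n$, and thus $a\in\mathrm{cl}^\Phi(B)$.
* *Exchange.* Let $a\in\mathrm{cl}^\Phi(B\cup\{b\})\setminus\mathrm{cl}^\Phi(B)$. The list $b,a$ has count at most $1$. In the list $a,b$ the element $a$ is counted, so $b$ is not. Thus $b\in\mathrm{cl}^\Phi(B\cup\{a\})$.

Finally, (3) and (G), applied to the matroid $(X,\mathrm{cl}^\Phi)$, give $\rho=\mathrm{rk}^\Phi$. ∎

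### The cumulative version

The blocks are *quasi-triangular* if they become triangular when the identity map is inserted at the start of each block. Put $\Phi^{\preceq(s)}A=\{\phi^ua:a\in A,\ \|u\|\preceq s\}$, where $\preceq$ is the coordinatewise order.

**Corollary 3** ([FK]). *For quasi-triangular blocks, Theorems 1 and 2 hold with $\Phi^{\preceq(s)}$ in place of $\Phi^{(s)}$ and $d_i+1$ in place of $d_i$, including in the definitions of $h$, $N$ and $\mathrm{cl}^\Phi$.*

**Proof.** Let $\Phi_*$ be the enlarged system. Its maps commute, its blocks are triangular of sizes $d_i+1$, and $\Phi_*^{(s)}S=\Phi^{\preceq(s)}S$ for every $S\subseteq X$. Apply Theorems 1 and 2 to $\Phi_*$. ∎

## References

The references are for credit and comparison only. No proof above depends on a result from them.

* **[FK]** A. Fornasiero and E. Kaplan, *Hilbert polynomials for finitary matroids*, Pacific J. Math. 333 (2024), 273–308; arXiv:2208.01560.
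* **[FKM]** A. Fornasiero, E. Kaplan and A. Matthews, *Geometric fields, ranks, and generic derivations*, arXiv:2605.22725 (2026).
* **[Ja]** M. Janet, *Sur les systèmes d'équations aux dérivées partielles*, J. Math. Pures Appl. (8) 3 (1920), 65–151.
* **[JK]** V. Jelínek and M. Klazar, *Generalizations of Khovanskii's theorems on growth of sumsets in abelian semigroups*, Adv. in Appl. Math. 41 (2008), 115–132; arXiv:0706.1092.
* **[Kh1]** A. G. Khovanskii, *Newton polyhedron, Hilbert polynomial, and sums of finite sets*, Funct. Anal. Appl. 26 (1992), 276–281.
* **[Kh2]** A. G. Khovanskii, *Sums of finite sets, orbits of commutative semigroups, and Hilbert functions*, Funct. Anal. Appl. 29 (1995), 102–112.
* **[Ko]** E. R. Kolchin, *Differential Algebra and Algebraic Groups*, Academic Press, 1973.
* **[Ma]** F. S. Macaulay, *Some properties of enumeration in the theory of modular systems*, Proc. London Math. Soc. (2) 26 (1927), 531–555.
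* **[MS]** D. Maclagan and G. G. Smith, *Uniform bounds on multigraded regularity*, J. Algebraic Geom. 14 (2005), 137–164; arXiv:math/0305215.
* **[NR]** M. B. Nathanson and I. Z. Ruzsa, *Polynomial growth of sumsets in abelian semigroups*, J. Théor. Nombres Bordeaux 14 (2002), 553–560; arXiv:math/0204052.
* **[SW]** B. Sturmfels and N. White, *Computing combinatorial decompositions of rings*, Combinatorica 11 (1991), 275–293.
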